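# A short proof that continuous derivations of algebras of measurable operators are inner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayupov and Kudaybergenov proved that, for a finite von Neumann algebra $M$, every derivation of $S(M)$ that is continuous in the local measure topology is inner. We give a proof consisting of one rank count and one expansion by the Leibniz rule. It needs no type decomposition, no reduction to hermitian derivations and no earlier result on derivations of unbounded operator algebras. The same argument treats $S(M,\tau)$ for every semifinite $M$.

## 1. Introduction

Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Write $S(M)$ and $S(M,\tau)$ for the algebras of measurable and $\tau$-measurable operators affiliated with $M$. A *derivation* is a linear map $D$ with $D(xy)=D(x)y+xD(y)$. It is *inner* if $D(x)=[a,x]=ax-xa$ for some $a$ in the target algebra.

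**Theorem A** ([AK, Theorem 3.1]). *If $M$ is finite, every derivation $D:S(M)\to S(M)$ that is continuous in the local measure topology is inner.*

We deduce this from the following statement, in which $M$ need not be finite. It also contains the second main result of Ayupov and Kudaybergenov [AK, Theorem 3.11].

**Theorem B.** *Every derivation $D:M\to S(M,\tau)$ that is continuous from the norm topology to the measure topology is inner. Consequently, every measure-continuous derivation of $S(M,\tau)$ is inner.*

### Previous results

Derivations of a von Neumann algebra into itself are inner by the Kadison–Sakai theorem [K, S]. The type I case of Theorem A is due to Albeverio, Ayupov and Kudaybergenov [AAK]. I know of two proofs of the whole theorem.

- Ayupov and Kudaybergenov [AK] use nine lemmas. For a skew-hermitian derivation, they find a corner on which it is bounded by taking maximal elements in ordered sets of partial isometries. They leave the corner by a doubling induction with the centre-valued trace in type II$_1$, and they cite [AAK] for type I.
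- Ber, Chilin and Sukochev [BCS] prove the more general theorem for locally measurable operators over an arbitrary von Neumann algebra. For a self-adjoint derivation, they find a bounded corner through maximal "$\lambda$-systems". These are families of pairs, each a projection and a self-adjoint contraction, subject to orthogonality, equivalence and positivity conditions.

Later, Ber, Kudaybergenov and Sukochev [BKS2] removed the continuity hypothesis in type II$_1$. It cannot be removed for all finite algebras (see [AAK]).

### What is new

The contribution is the proof, not the statements. The plan of finding a bounded corner by a maximality argument comes from [AK] and [BCS]. Two devices remove most of the work needed to carry it out.

1. **A truncation that applies to every element.** For projections $e,f$, replacing $x$ by $x-e^\perp xf^\perp$ leaves $eD(x)f$ unchanged and reduces the rank to at most $\tau(e)+\tau(f)$. We can therefore test an arbitrary derivation on arbitrary elements. No hermitian reduction, operator inequalities, or lemmas on derivatives of partial isometries or projections are needed. The maximal object is just an orthogonal family, and $D$ is applied only to finite sums of its members. Lemma 1 takes the place of [AK, Lemmas 3.2–3.6].

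2. **One formula for leaving the corner.** The usual matrix formula behind Morita invariance of derivations writes $D$ as an inner derivation plus a bounded one on a large central summand. It works in every type. Lemma 2 takes the place of [AK, Lemmas 3.7–3.10] and of the type I theory of [AAK]. The implementing element lies in $S(M,\tau)$ by construction, whereas [AK] needs a further result from [BPS] for this.

The only theorem about derivations that we use is the Kadison–Sakai theorem. The remark in Section 4 shows that Theorem A does not need even that.

## 2. Notation and standard facts

Put $S=S(M,\tau)$ and $p^\perp=1-p$. In the measure topology, $S$ is a complete metrizable topological $*$-algebra, and the inclusion of $(M,\|\cdot\|)$ in $S$ is continuous with dense range [N].

For $x\in S$, the left and right supports $l(x)$ and $r(x)$ are equivalent projections of $M$. Define
$$
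\operatorname{rk}(x)=\tau(l(x))=\tau(r(x)),\qquad d(x)=\tau\big(\chi_{(1,\infty)}(|x|)\big).
$$
For a matrix, these are the rank and the number of singular values greater than $1$. We use their standard properties.

- **(a)** $\operatorname{rk}(x+y)\le \operatorname{rk}(x)+\operatorname{rk}(y)$ and $\operatorname{rk}(xy)\le\min\{\operatorname{rk}(x),\operatorname{rk}(y)\}$.
- **(b)** $d(exf)\le d(x)$ for projections $e,f\in M$.
- **(c)** $d(\sum x_i)=\sum d(x_i)$ if $x_i\in q_iSq_i$ for finitely many pairwise orthogonal projections $q_i$.
- **(d)** For each $\varepsilon>0$, the set $\{x:d(x)\le\varepsilon\}$ is a neighbourhood of $0$. Also, $\operatorname{rk}(x_n)\to0$ implies $x_n\to0$ in measure.

Property (a) follows from the definition of supports and the inequality $\tau(e\vee f)\le\tau(e)+\tau(f)$. Property (c) is functional calculus. For (b) and (d), see [FK, Proposition 2.2, Lemmas 2.5 and 3.1].

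We also use the comparison theorem [T, Theorem V.1.8]: for projections $e,f\in M$ there is a central projection $z$ with $ze\precsim zf$ and $z^\perp f\precsim z^\perp e$.

Finally, a derivation vanishes on every central projection $z$. Indeed, $D(z)=D(z^2)$ gives $(1-2z)D(z)=0$, and $(1-2z)^2=1$. Hence $D(zx)=zD(x)$.

## 3. A large corner on which the derivation is bounded

In this section and the next, $D:M\to S$ is a derivation. For $y\in M$, let
$$
\langle y\rangle=l(y)\vee r(y)\vee l(Dy)\vee r(Dy).
$$
This is the smallest projection $q$ such that $qSq$ contains both $y$ and $Dy$. Differentiating $y=y\,r(y)$ gives $Dy=D(y)\,r(y)+y\,D(r(y))$, so $\operatorname{rk}(Dy)\le2\operatorname{rk}(y)$. (Rank estimates of this kind also appear in [AK] and [BKS1].) Therefore
$$
\tau(\langle y\rangle)\le 6\operatorname{rk}(y).\tag{1}
$$

**Lemma 1.** *Suppose that $d(Dy)\le\varepsilon$ whenever $\|y\|\le2$. Then there is a projection $p\in M$ with $\tau(p^\perp)\le72\varepsilon$ such that*
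$$
pD(x)p\in M\quad\text{and}\quad\|pD(x)p\|\le\|x\|\qquad(x\in pMp).
$$

*Proof.* Call a nonzero $y\in M$ *steep* if $\|y\|\le2$ and $\operatorname{rk}(y)\le2\,d(Dy)$.

*Step 1: a large corner contains no steep element.* By Zorn's lemma, choose a maximal family $(y_i)$, possibly empty, of steep elements whose projections $\langle y_i\rangle$ are pairwise orthogonal. Put $q=\sum_i\langle y_i\rangle$.

For a finite set $F$ of indices, orthogonality gives $\|\sum_{i\in F}y_i\|\le2$. By (1) and (c),
$$
\sum_{i\in F}\tau(\langle y_i\rangle)\le12\sum_{i\in F}d(Dy_i)=12\,d\Big(D\sum_{i\in F}y_i\Big)\le12\varepsilon .
$$
Thus $\tau(q)\le12\varepsilon$. Put $p=1-\langle q\rangle$. By (1), $\tau(p^\perp)\le72\varepsilon$.

If $y\in pMp$, then $q$ and $D(q)$ annihilate $y$ on both sides. Hence
$$
qD(y)=D(qy)-D(q)y=0,\qquad D(y)q=D(yq)-yD(q)=0 .
$$
So $\langle y\rangle$ is orthogonal to $q$. By maximality, $y$ is not steep.

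*Step 2: the derivation is bounded on this corner.* Let $x\in pMp$ with $\|x\|\le1$, and let $w=pD(x)p$ have polar decomposition $w=u|w|$. Put
$$
f=\chi_{(1,\infty)}(|w|),\qquad e=ufu^* .
$$
Then $e,f\le p$ and $\tau(e)=\tau(f)$. Also $ewf=u|w|f$, so $d(ewf)=\tau(f)$. Consider the truncation
$$
y=x-e^\perp xf^\perp=ex+e^\perp xf\in pMp .
$$
The second expression shows that $\|y\|\le2$ and $\operatorname{rk}(y)\le2\tau(f)$. By the Leibniz rule,
$$
eD(e^\perp xf^\perp)f=eD(e^\perp)\,xf^\perp f+ee^\perp D(xf^\perp)f=0 .
$$
Therefore $eD(y)f=eD(x)f=ewf$, and (b) gives $d(Dy)\ge\tau(f)$.

If $f\ne0$, then $y$ is nonzero and steep, contrary to Step 1. So $f=0$, which means that $w\in M$ and $\|w\|\le1$. ∎

## 4. Leaving the corner

**Lemma 2.** *Let $p\in M$ be a projection such that $x\mapsto pD(x)p$ is a bounded map of $pMp$ into itself. Let $z$ be a central projection with $zp^\perp\precsim zp$. Then there is $a\in S$ with $D(x)=[a,x]$ for all $x\in zM$.*

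*Proof.* Let $v_1=zp$, and choose a partial isometry $v_2$ with $v_2v_2^*=zp^\perp$ and $v_2^*v_2\le zp$. Then $v_1,v_2\in zMp$ and $\sum_i v_iv_i^*=z$. Since $D(z)=0$, we may put
$$
b=\sum_i D(v_i)v_i^*=-\sum_i v_iD(v_i^*).
$$
For $x\in zM$, differentiating $x=\sum_{i,j}v_i\,(v_i^*xv_j)\,v_j^*$ gives
$$
D(x)=bx-xb+\sum_{i,j=1}^2v_i\;pD(v_i^*xv_j)p\;v_j^* .\tag{2}
$$
Each $v_i^*xv_j$ lies in $pMp$. So (2) shows that $\delta=D-[b,\cdot\,]$ is a bounded derivation of the von Neumann algebra $zM$ into itself. By the Kadison–Sakai theorem, $\delta=[c,\cdot\,]$ for some $c\in zM$. Take $a=b+c$. ∎

**Remark.** Theorem A needs only the case $\tau(1)<\infty$. In that case the classical circumcentre argument can replace the Kadison–Sakai theorem.

The formula $u\cdot\xi=u\xi u^*+\delta(u)u^*$ defines an action of the unitary group of $zM$ by affine isometries on the Hilbert space $L^2(zM,\tau)\subset S$. The orbit of $0$ is bounded, so it lies in a unique closed ball of least radius. By uniqueness, the centre $c$ of that ball is fixed, which says that $\delta(u)=cu-uc$ for every unitary $u$. Since the unitaries span $zM$, we get $\delta=[c,\cdot\,]$ with $c\in S$.

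## 5. Proofs of the theorems

*Proof of Theorem B.* Let $\varepsilon>0$. By continuity and (d), there is $\lambda>0$ such that $\lambda D$ satisfies the hypothesis of Lemma 1. Let $p$ be the resulting projection. By comparison, there is a central projection $z$ with
$$
zp^\perp\precsim zp,\qquad z^\perp p\precsim z^\perp p^\perp .
$$
By the first relation and Lemma 2, $D$ is implemented on $zM$ by an element of $S$. By the second, $\tau(z^\perp)\le2\tau(p^\perp)\le144\varepsilon$.

Letting $\varepsilon\to0$, we obtain central projections $z_n$ with $\tau(z_n^\perp)\to0$ and elements $a_n\in S$ with $D=[a_n,\cdot\,]$ on $z_nM$. The central projections $e_n=z_n\prod_{k<n}z_k^\perp$ are pairwise orthogonal and sum to $1$. For $m>n$,
$$
\operatorname{rk}\Big(\sum_{k=n+1}^m e_ka_k\Big)\le\tau(z_n^\perp),
$$
so the series $a=\sum_ne_na_n$ converges in $S$. For all $x\in M$ and all $n$,
$$
e_nD(x)=D(e_nx)=[a_n,e_nx]=e_n[a,x].
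$$
Hence $D=[a,\cdot\,]$ on $M$.

If $D$ is a measure-continuous derivation of $S$, apply this to its restriction to $M$. The identity $D=[a,\cdot\,]$ then extends from $M$ to $S$ by density. ∎

*Proof of Theorem A.* We use the standard description of the local measure topology of a finite algebra, as in [AK, Section 2]. There are pairwise orthogonal central projections $z_i$ of finite trace with sum $1$, and
$$
S(M)=\prod_iS(z_iM,\tau).
$$
The local measure topology is the product of the measure topologies.

Since $D(z_ix)=z_iD(x)$, the derivation $D$ acts coordinatewise and restricts to a measure-continuous derivation of each $S(z_iM,\tau)$. By Theorem B, this restriction is implemented by some $a_i\in S(z_iM,\tau)$. Then $a=(a_i)_i\in S(M)$ implements $D$. ∎
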